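\documentclass[reqno]{amsart}

\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\KR}{\mathsf{KR}^{\nu}}
\newcommand{\SR}{\mathsf{SR}^{\nu}}
\newcommand{\MLR}{\mathsf{MLR}^{\nu}}
\newcommand{\DR}{\mathsf{DR}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\CE}[2]{\mathbb{E}_{\nu}[#1\mid #2]}

\begin{document}

\title[Density Randomness and Convergence to the Truth]
{Density Randomness, Oberwolfach Randomness, and Convergence to the Truth}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Huttegger, Walsh, and Zaffora Blando proved that, for $p>1$, L\'evy's Upward Theorem holds for all non-negative lower semi-computable functions in $L_p$ exactly at the points which are density random for the given effective disintegration. We extend their theorem to the endpoint $p=1$, which they left open, and show that the mere existence of the limits already characterises these points. We then prove two results about the class so characterised. First, it is the same for all filtrations by effective partitions, and its members converge to the truth under every other almost-full effective filtration too. Second, on Cantor space it is strictly larger than the class of Oberwolfach random points. This settles the question of whether density randomness and Oberwolfach randomness coincide, and yields a density random sequence which computes every $K$-trivial set. We also characterise Martin-L\"of randomness by lower limits of conditional expectations, and remove the hypothesis of computable domination from the theorem on computable rates of convergence at Schnorr random points.
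\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

A theorem which holds with probability one does not, by itself, tell us whether it holds at any particular point. When the objects in the theorem are effective, algorithmic randomness can often supply this information. Sometimes the points in question turn out to form a familiar class, such as the Schnorr randoms. At other times the theorem isolates a new class, and one has the further tasks of showing that this class is robust and of locating it among those already known.

This paper carries out these tasks for L\'evy's Upward Theorem. If $f$ is integrable and the $\sigma$-algebras $\F_n$ increase and together generate all events, the theorem asserts that $\CE{f}{\F_n}\rightarrow f$ almost surely.\footnote{\cite[Chapter 14]{Williams}.} On the Bayesian reading, $\nu$ is a prior, $\F_n$ is the evidence available at time $n$, and the conclusion is that the agent's estimates of $f$ converge to the truth. Huttegger, Walsh, and Zaffora Blando \cite{HWZB} built a general framework in which one can ask at which points this happens. Our principal concern is with the largest class of random variables they consider, the non-negative integrable functions which can be computably approximated from below.

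\subsection{Effective probability and algorithmic randomness}

Throughout, $X$ is a computable Polish space and $\nu$ is a computable probability measure on it, so that $\nu(U)$ is left-c.e., uniformly in the c.e. open set $U$. We write $I_A$ for the indicator of $A$, and $\lambda$ for the uniform measure on Cantor space. Items (1)--(6) below follow \cite[Definition 1.1]{HWZB}, apart from the terms ``basic event'' and ``partition filtration''. Item (7) is from \cite{BGKNT}.

\begin{defn}\label{defn:core} (Core notions)
\begin{enumerate}[leftmargin=*]
\item A function $f:X\rightarrow[0,\infty]$ is \emph{lower semi-computable} (\emph{lsc}) if $\{f>q\}$ is c.e. open, uniformly in the rational $q$.
\item Let $p\geq 1$ be computable. An lsc $f:X\rightarrow[0,\infty]$ is an \emph{$L_p(\nu)$ Martin-L\"of test} if $\|f\|_p$ is finite, and an \emph{$L_p(\nu)$ Schnorr test} if $\|f\|_p$ is a computable real. An index for a Schnorr test includes an index for its norm.
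\item The set $\KR$ of \emph{Kurtz randoms} is the intersection of the c.e. opens of measure one. The sets $\SR$ and $\MLR$ of \emph{Schnorr} and \emph{Martin-L\"of randoms} consist of the points at which all tests of the corresponding kind are finite. They do not depend on $p$, and $\MLR\subseteq\SR\subseteq\KR$.
\item A \emph{$\nu$-computable basis} is a computable sequence of c.e. opens, of which every c.e. open is effectively a union, whose finite unions have uniformly computable measure, and whose members come uniformly with effectively closed supersets of equal measure. A \emph{basic event} is a finite Boolean combination of members of such a basis.
\item An \emph{almost-full effective filtration} is an increasing sequence of $\sigma$-algebras $\F_n=\sigma(A_{n,m}:m\geq 0)$, for a computable array $A_{n,m}$ of basic events, such that from a c.e. open $U$ one can enumerate members of the array whose union agrees with $U$ on $\KR$. It is a \emph{partition filtration} if, for each $n$, the sets $A_{n,0},A_{n,1},\ldots$ are pairwise disjoint and cover $X$. Some of them may be empty.
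\item A \emph{rate} for a convergent sequence of reals $y_n\rightarrow y$ is a map $m:\mathbb{Q}^{>0}\rightarrow\mathbb{N}$ with $|y_n-y|<\epsilon$ whenever $n\geq m(\epsilon)$.
\item A \emph{left-c.e. bounded test} on Cantor space is a decreasing sequence of uniformly c.e. opens $U_n$ with $\lambda(U_n)\leq\beta-\beta_n$, where $\beta_n$ is a computable non-decreasing sequence of rationals with finite limit $\beta$. A point is \emph{Oberwolfach random} if it lies outside $\bigcap_nU_n$ for every such test.\footnote{This is one of several equivalent definitions in \cite{BGKNT}. One can arrange $0\leq\beta_n\leq\beta\leq 1$ by discarding finitely many terms and subtracting a rational constant.}
\end{enumerate}
\end{defn}

We take the following facts as known. A $\nu$-computable basis exists, and any two can be merged into one. Each basic event $A$ has computable measure and agrees on $\KR$ with a c.e. open, which we denote by $A^{\circ}$, and both of these hold uniformly in $A$. Finally, there is an $L_1(\nu)$ Martin-L\"of test which is finite exactly on $\MLR$.\footnote{\cite{HR}, \cite[Propositions 2.8, 2.13, 2.17]{HWZB}.} Note that a null basic event $A$ contains no Kurtz random, since $(X\setminus A)^{\circ}$ has measure one.

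\subsection{Effective disintegrations}

To speak of convergence at a point one must fix versions of the conditional expectations. Let $[x]_{\F_n}$ be the set of points which belong to the same members of $\F_n$ as $x$ does.

\begin{defn}\label{defn:dis} (Kurtz disintegrations and density randomness).\footnote{\cite[Definitions 1.3, 1.4]{HWZB}.}
An almost-full effective filtration $\F_n$ is \emph{equipped with Kurtz disintegrations} $\rho^{(n)}$ if each $\rho^{(n)}$ assigns to each $x$ in $X$ a finite Borel measure $\rho^{(n)}_x$ in such a way that:
\begin{enumerate}[leftmargin=*, label=(D\arabic*)]
\item For integrable $f$, the function $\CE{f}{\F_n}(x):=\int f\,d\rho^{(n)}_x$ is a version of the conditional expectation of $f$ given $\F_n$.
\item For $x$ in $\KR$, $\rho^{(n)}_x$ is a probability measure concentrated on $[x]_{\F_n}\cap\KR$.
\item The map $x\mapsto\rho^{(n)}_x(U)$ is lsc, uniformly in $n$ and the c.e. open $U$.
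\end{enumerate}
The set $\DR^{\nu}_{\rho}$ of \emph{density randoms} for $\rho$ consists of those $x$ in $\MLR$ such that $\rho^{(n)}_x(U)\rightarrow I_U(x)$ for all c.e. opens $U$.
\end{defn}

The motivating case is Cantor space with $\lambda$, where $\F_n$ is generated by the first $n$ bits and $\rho^{(n)}_x=\lambda(\cdot\mid[x\upharpoonright n])$. There $\DR^{\lambda}_{\rho}$ is density randomness in the usual sense.

\subsection{Statement of main results}

From now on, $\F_n$ is an arbitrary almost-full effective filtration equipped with Kurtz disintegrations $\rho^{(n)}$. Our first theorem is this:

\begin{thm}\label{thm:dr} (Effective Upward L\'evy Theorem for Density Randomness, $p\geq 1$).
For computable $p\geq 1$ and $x$ in $X$, the following are equivalent:
\begin{enumerate}[leftmargin=*]
\item $x$ is in $\DR^{\nu}_{\rho}$.
\item $x$ is in $\KR$, and $\CE{f}{\F_n}(x)\rightarrow f(x)<\infty$ for every $L_p(\nu)$ Martin-L\"of test $f$.
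\item $x$ is in $\KR$, and $\CE{f}{\F_n}(x)$ has a finite limit for every $L_p(\nu)$ Martin-L\"of test $f$.
\end{enumerate}
\end{thm}

This improves \cite[Theorem 1.8]{HWZB} in two ways. That theorem requires $p>1$, and the case $p=1$ is asked for in \cite[Question 1.13]{HWZB}. Also, its version of (3) assumes in addition that the limit is the correct one for all indicators of c.e. opens. The extra assumption can be dropped because at a Martin-L\"of random point the lower limit is always correct:

\begin{thm}\label{thm:mlr} (Lower Limits and Martin-L\"of Randomness).
For computable $p\geq 1$, a point $x$ is in $\MLR$ iff it is in $\KR$ and $\liminf_n\CE{f}{\F_n}(x)=f(x)<\infty$ for every $L_p(\nu)$ Martin-L\"of test $f$.
\end{thm}

Unlike $\SR$ and $\MLR$, the class $\DR^{\nu}_{\rho}$ is defined in terms of the filtration, and it can really depend on it. If every $\F_n$ is the whole Borel $\sigma$-algebra and $\rho^{(n)}_x$ is the Dirac measure at $x$, then $\DR^{\nu}_{\rho}=\MLR$, whereas Chaitin's $\Omega$ is Martin-L\"of random without being density random in the usual sense.\footnote{\cite[\S3]{MNZ}.} The next theorem shows that there is no such dependence when the evidence at each time is discrete, and that discrete evidence is the hardest case.

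\begin{thm}\label{thm:compare} (Comparison of Filtrations).
Suppose that $\G_n$ is a partition filtration equipped with Kurtz disintegrations $\pi^{(n)}$. Then for all $x$ in $\MLR$ and all $L_1(\nu)$ Martin-L\"of tests $f$,
\[
\limsup_n\CE{f}{\F_n}(x)\leq\limsup_n\CE{f}{\G_n}(x).
\]
Consequently $\DR^{\nu}_{\pi}\subseteq\DR^{\nu}_{\rho}$, with equality if $\F_n$ is also a partition filtration.
\end{thm}

Partition filtrations with Kurtz disintegrations always exist: let $\G_n$ be generated by the first $n$ members of a $\nu$-computable basis.\footnote{For the disintegrations, see \cite[Propositions B.4, B.6]{HWZB}.} We may therefore write $\DR^{\nu}$ for the common value of $\DR^{\nu}_{\pi}$. By Theorems~\ref{thm:dr} and~\ref{thm:compare}, it is the set of Kurtz randoms at which every Martin-L\"of test converges to the truth under every filtration of the kind in Definition~\ref{defn:dis}.

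It remains to locate this class. On Cantor space every Oberwolfach random is density random \cite{BGKNT}, and whether the converse holds has been an open problem.\footnote{See for instance \cite[\S5]{KNP}. We know of no earlier solution.} We show that it fails.

\begin{thm}\label{thm:ow} (Density Randomness is Weaker than Oberwolfach Randomness).
There is a point of Cantor space which is in $\DR^{\lambda}$ and is not Oberwolfach random.
\end{thm}

A Martin-L\"of random which is not Oberwolfach random computes every $K$-trivial set and is LR-hard \cite{BGKNT}. So there is a density random with both of these properties.

Our last theorem concerns Schnorr tests. In \cite[Theorem 1.6(2)]{HWZB} a computable rate of convergence is obtained at the Schnorr randoms of computably dominated degree, which form a $\lambda$-null set in Cantor space, and \cite[Question 1.7]{HWZB} asks about the other Schnorr randoms. No hypothesis on the degree is needed.

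\begin{thm}\label{thm:rates} (Computable Rates at all Schnorr Randoms).
Let $p\geq 1$ be computable. From an index for an $L_p(\nu)$ Schnorr test $f$ one can compute a function $m:\mathbb{N}\rightarrow\mathbb{N}$ such that each $x$ in $\SR$ satisfies
\[
\sup_{n\geq m(k)}\big|\CE{f}{\F_n}(x)-f(x)\big|\leq 2^{-k}
\]
for all but finitely many $k$. In particular, $\CE{f}{\F_n}(x)\rightarrow f(x)$ has a computable rate for every $x$ in $\SR$.
\end{thm}

\subsection{Relation to previous work}

For Cantor space with $\lambda$ and the usual filtration, Theorem~\ref{thm:dr} is known. Andrews, Cai, Diamondstone, Lempp, and Miller proved that left-c.e. martingales converge along density randoms. Miyabe, Nies, and Zhang present that proof, and show that density randoms are Lebesgue points of integrable lsc functions.\footnote{\cite[Theorem 3.3 and \S5]{MNZ}.} The argument moves clopen sets around the binary tree. For a general disintegration there is no tree, and the example preceding Theorem~\ref{thm:compare} shows that one cannot just change to a filtration which has one. We instead reduce $p=1$ to $p=2$, where the H\"older argument of \cite[\S9]{HWZB} applies. The reduction adapts the stopping-time idea behind Gundy's decomposition \cite{Gundy} so that it preserves approximability from below, and it uses the classical energy inequality for increasing processes \cite{Garsia}.

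For indicator functions on Cantor space, the forward direction of Theorem~\ref{thm:mlr} is the known fact that an effectively closed set has upper density one at its Martin-L\"of random members.\footnote{This is due to \cite{BGKNT}; see also \cite[\S2]{MNZ}.} The closest precursor of Theorem~\ref{thm:compare} is the theorem of Khan and Miller that dyadic and full density-one agree for Martin-L\"of random reals \cite{Khan}. Our proof iterates a bound on relative measure, a technique which goes back to Ku\v{c}era \cite{Kucera} and was applied to density in \cite{BHMN}.

Day and Miller \cite{DM} separated density randomness from the weaker requirement of being a Martin-L\"of random point of positive density. Theorem~\ref{thm:ow} is the separation on the other side. Its proof is organised as a tree of runs, with the successful ones identified only non-effectively, in the manner of the decanter and golden run arguments for $K$-triviality.\footnote{\cite[\S5.4]{Nies}.} The ingredient particular to our proof is a schedule under which one increment of $\beta$ pays for four runs at once.

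Convergence to the truth at Schnorr randoms is due to Pathak, Rojas, and Simpson \cite{PRS} and to Rute \cite{Rute}, and in the present framework it is \cite[Theorem 1.5]{HWZB}. We claim no new method for Theorem~\ref{thm:rates}. It comes from combining effective almost sure convergence, as studied in \cite{GHR} and \cite{Rute}, with the effective Borel--Cantelli argument.

\subsection{Outline of paper}

In \S\ref{sec:tame} we isolate a class of functions for which almost sure identities hold at every Kurtz random. In \S\ref{sec:smooth} we prove the lemma which reduces $p=1$ to $p=2$. Theorems~\ref{thm:dr}--\ref{thm:mlr} are proved in \S\ref{sec:dr}, and Theorem~\ref{thm:compare} in \S\ref{sec:compare}. Theorem~\ref{thm:ow} is proved in \S\ref{sec:ow}, which uses only the elementary inequality (\ref{eqn:liminf}) from the intervening sections. In \S\ref{sec:rates} we prove Theorem~\ref{thm:rates} and identify the maximal Doob randomness of \cite{HWZB}.

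\section{Conditional expectations on the Kurtz randoms}\label{sec:tame}

We abbreviate $\CE{f}{\F_n}$ to $E_nf$. By (D2), the values of $E_nf$ on $\KR$ depend only on the values of $f$ on $\KR$. So $E_n$ acts on bounded or non-negative Borel functions defined only on $\KR$, and on these it is monotone and additive and obeys the Monotone Convergence Theorem pointwise. We call such a function $\F_n$-measurable if it is $\nu$-a.s. equal to an $\F_n$-measurable function on $X$.

\begin{defn}
A function $h$ on $\KR$ is \emph{lsc on $\KR$} if there are uniformly c.e. opens $U_q$, for $q$ rational, with $\{h>q\}=U_q\cap\KR$. It is \emph{tame} if it is bounded and both $h$ and $-h$ are lsc on $\KR$. An index for a tame function includes a bound.
\end{defn}

A non-negative function which is lsc on $\KR$ extends to the lsc function $\sup_{q\geq0}q\,I_{U_q}$ on $X$. In particular, the sum of a uniformly tame sequence of non-negative functions extends to an lsc function, and we identify the sum with this extension.

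\begin{prop}\label{prop:tame} The following hold, uniformly in the data.
\begin{enumerate}[leftmargin=*]
\item Indicators of basic events are tame. If $h_1,\ldots,h_k$ are tame and $\Phi:\mathbb{R}^k\rightarrow\mathbb{R}$ is computable, then $\Phi(h_1,\ldots,h_k)$ is tame.
\item If $f\geq0$ is lsc, then so is $E_nf$. If $h$ is tame, then $E_nh$ is tame and $\int h\,d\nu$ is computable.
\item Tame functions which are equal $\nu$-a.s. are equal at every point of $\KR$.
\item If $h,w$ are tame, $w$ is $\F_n$-measurable, and $m\leq n$, then at every point of $\KR$,
\[
E_nw=w,\qquad E_n(wh)=w\,E_nh,\qquad E_mE_nh=E_mh.
\]
\end{enumerate}
\end{prop}
\begin{proof}
For (1), a basic event and its complement both agree with c.e. opens on $\KR$. The set $\{\Phi>q\}$ is an effective union of open rational boxes, and the preimage of such a box under $(h_1,\ldots,h_k)$ is the trace on $\KR$ of a c.e. open.

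For (2), any measure $\mu$ and any $f\geq0$ satisfy
\[
\int f\,d\mu=\sup_k\,2^{-k}\sum_{j\geq1}\mu(f>j2^{-k}).
\]
If $f$ is lsc, then taking $\mu=\rho^{(n)}_x$ and using (D3) shows that $E_nf$ is lsc, and taking $\mu=\nu$ shows that $\int f\,d\nu$ is left-c.e. if finite. If $h$ is tame with rational bound $c$, apply this to $c+h$ and $c-h$, noting that $E_n(c\pm h)=c\pm E_nh$ on $\KR$.

For (3), the set where the functions differ is $U\cap\KR$ for a c.e. open $U$, and $U$ is null. So $U$ is a union of null basic events and contains no Kurtz random.

In (4), both sides of each identity are tame by (1) and (2), and they are a.s. equal by (D1). Now apply (3).
\end{proof}

The next proposition is a form of \cite[Proposition 7.10]{HWZB}.

\begin{prop}\label{prop:approx} (Adapted approximation).
From an lsc $f:X\rightarrow[0,\infty]$ one can compute a uniformly tame sequence $0=f_0\leq f_1\leq\cdots$ such that $f_t$ is $\F_t$-measurable and $\sup_tf_t=f$ on $\KR$. Hence
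\begin{equation}\label{eqn:liminf}
f(x)\leq\liminf_nE_nf(x)\quad\mbox{for all $x$ in $\KR$.}
\end{equation}
\end{prop}
\begin{proof}
Enumerate the triples $(q,n,m)$ such that $q>0$ is rational and $A_{n,m}$ appears in the list which almost-fullness provides for $\{f>q\}$. Let $f_t$ be the maximum of $0$ and the functions $q\,I_{A_{n,m}}$, over the triples with $n\leq t$ that are enumerated in fewer than $t$ steps. This sequence has the stated properties. For (\ref{eqn:liminf}), note that $E_nf\geq E_nf_n=f_n$ on $\KR$.
\end{proof}

We will define stopping times by comparing tame functions with a threshold. The following variant of an argument of Hoyrup and Rojas \cite{HR} lets us do so effectively.

\begin{prop}\label{prop:threshold} (Thresholds).
Suppose that $h_0,h_1,\ldots$ are uniformly tame and that $a<b$ are rational. Then there is a computable $\theta$ in $(a,b)$ which is not a value of any $h_i$. The indicators of the sets $\{h_i<\theta\}$ and $\{h_i>\theta\}$ are then uniformly tame.
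\end{prop}
\begin{proof}
For closed rational intervals $J$, the reals $\nu(h_i\in J)$ are uniformly right-c.e. We search for nested non-degenerate closed rational intervals $J_k\subseteq(a,b)$ of length at most $2^{-k}$ with $\sum_{i\leq k}\nu(h_i\in J_k)<2^{-k}$. Each search succeeds, since the previous interval contains arbitrarily many pairwise disjoint candidates. Let $\theta$ be the point common to the $J_k$. Then $\{h_i\neq\theta\}$ is the trace on $\KR$ of a c.e. open of measure one, and so it is all of $\KR$. Thus $\{h_i<\theta\}$ and $\{h_i>\theta\}$ are traces of c.e. opens and are complementary in $\KR$.
\end{proof}

Finally, recall Doob's inequality:\footnote{\cite[\S14.6]{Williams}.} for integrable $f\geq0$ and $c>0$,
\begin{equation}\label{eqn:doob}
\nu\big(\sup_nE_nf>c\big)\leq c^{-1}\int f\,d\nu.
\end{equation}

\begin{prop}\label{prop:max}
If $f$ is an $L_1(\nu)$ Martin-L\"of test and $x$ is in $\MLR$, then $\sup_nE_nf(x)<\infty$.
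\end{prop}
\begin{proof}
The sets $\{\sup_nE_nf>2^k\}$ are uniformly c.e. open, and by (\ref{eqn:doob}) the sum of their indicators is an $L_1(\nu)$ Martin-L\"of test.
\end{proof}

\section{Smoothing a Martin-L\"of test}\label{sec:smooth}

An $L_1(\nu)$ test may keep its conditional expectations at $x$ too high by putting very large values on very small sets, and density randomness says nothing directly about this. The following lemma spreads out each such contribution, by averaging it just before it becomes visible to the filtration.

\begin{lem}\label{lem:smooth} (Smoothing lemma).
Suppose that $f$ is an $L_1(\nu)$ Martin-L\"of test and $c>0$ is rational. Then there is an $L_2(\nu)$ Martin-L\"of test $g$ such that every $x$ in $\MLR$ with $\sup_nE_nf(x)\leq c$ satisfies
\[
\limsup_nE_nf(x)-f(x)\leq\limsup_nE_ng(x)-g(x).
\]
\end{lem}
\begin{proof}
We work on $\KR$ and use Proposition~\ref{prop:tame} throughout. Let $f_t$ be as in Proposition~\ref{prop:approx}, and let $d_t=f_t-f_{t-1}$ for $t\geq1$. By Proposition~\ref{prop:threshold}, choose a computable $\theta>c$ which is not a value of any $E_mf_t$. Let $w_{t,n}$ be the indicator of the set $\{\max_{m\leq n}E_mf_t<\theta\}$. It is $\F_n$-measurable, uniformly tame, and non-increasing in $n$. For $n<t$ put $e_{t,n}=d_t\cdot(w_{t,n}-w_{t,n+1})$, and define
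\[
g_t=d_tw_{t,t}+\sum_{n<t}E_ne_{t,n},\qquad g=\sum_{t\geq1}g_t.
\]
The $g_t$ are non-negative and uniformly tame, and $g_t$ is $\F_t$-measurable. In particular $g$ is lsc.

First we show that $g$ is in $L_2(\nu)$. If $w_{t,t}=1$ at a point, then $f_t=E_tf_t<\theta$ there. Hence $\sum_td_tw_{t,t}\leq\theta$. For the remaining terms, fix $T$ and let $a_n=\sum_{n<t\leq T}E_ne_{t,n}$. This is bounded and $\F_n$-measurable, and it vanishes for $n\geq T$. For each $m$,
\[
E_m\sum_{n\geq m}a_n=\sum_{m<t\leq T}E_m\big(d_t(w_{t,m}-w_{t,t})\big)\leq\sum_{m<t\leq T}w_{t,m}\,(E_mf_t-E_mf_{t-1})\leq\theta.
\]
The last step holds because $E_mf_t$ is non-negative and non-decreasing in $t$, and is below $\theta$ wherever $w_{t,m}=1$. Taking $m=0$ gives $\int\sum_na_n\,d\nu\leq\theta$, and so
\[
\int\Big(\sum_na_n\Big)^2d\nu\leq2\sum_m\int a_m\sum_{n\geq m}a_n\,d\nu=2\sum_m\int a_m\,E_m\Big(\sum_{n\geq m}a_n\Big)d\nu\leq2\theta^2.
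\]
Letting $T\rightarrow\infty$, we obtain $\|g\|_2\leq(1+\sqrt2)\,\theta$.

Next, for $m<t$, discarding the terms of $g_t$ with $n<m$ gives
\[
E_mg_t\geq E_m\Big(d_tw_{t,t}+\sum_{m\leq n<t}e_{t,n}\Big)=E_m(d_tw_{t,m})=w_{t,m}\,E_md_t.
\]
If $x$ is as in the statement, then $w_{t,m}(x)=1$ for all $t,m$. Therefore
\[
E_mg(x)-\sum_{t\leq m}g_t(x)=\sum_{t>m}E_mg_t(x)\geq\sum_{t>m}E_md_t(x)=E_mf(x)-f_m(x).
\]
Both $f(x)$ and $g(x)$ are finite, since $x$ is in $\MLR$. Taking upper limits in $m$ finishes the proof.
\end{proof}

\section{Proof of Theorems~\ref{thm:dr}--\ref{thm:mlr}}\label{sec:dr}

We begin with Theorem~\ref{thm:mlr}.

\begin{proof}
The backward direction is immediate, since the condition says in particular that all tests are finite at $x$. For the forward direction it is enough to treat $p=1$. Let $x$ be in $\MLR$ and let $f$ be an $L_1(\nu)$ Martin-L\"of test, with approximation $f_t$ from Proposition~\ref{prop:approx}. If the conclusion fails, then by (\ref{eqn:liminf}) there are $N$ and a rational $\epsilon>0$ with
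\begin{equation}\label{eqn:gap}
E_nf(x)-f_n(x)>2\epsilon\quad\mbox{for all }n\geq N.
\end{equation}
Choose a computable $\theta$ in $(\epsilon,2\epsilon)$ which is not a value of any of the functions $E_n(f_t-f_n)$ for $n<t$. Define $\tau_j:\KR\rightarrow\mathbb{N}\cup\{\infty\}$ as follows. Put $\tau_0=N$. If $\tau_j(y)=n$ is finite, let $\tau_{j+1}(y)$ be the least $t>n$ with $E_n(f_t-f_n)(y)>\theta$. If there is no such $t$, or if $\tau_j(y)=\infty$, let $\tau_{j+1}(y)=\infty$.

For $n<t$ let $S_{j,n,t}=\{\tau_j=n,\ \tau_{j+1}=t\}$. Since $\{\tau_{j+1}=t\}=\bigcup_{n<t}S_{j,n,t}$, induction on $j$ shows that the indicator of $S_{j,n,t}$ is uniformly tame and $\F_n$-measurable. Hence
\[
\theta\cdot\nu(S_{j,n,t})\leq\int_{S_{j,n,t}}E_n(f_t-f_n)\,d\nu=\int_{S_{j,n,t}}(f_t-f_n)\,d\nu.
\]
At each point, the sum $\sum_{j,n,t}(f_t-f_n)I_{S_{j,n,t}}$ telescopes and is at most $f$. So $J=\sum_{j,n,t}I_{S_{j,n,t}}$ has integral at most $\theta^{-1}\int f\,d\nu$, and it is a Martin-L\"of test. But by (\ref{eqn:gap}) and monotone convergence, every $\tau_j(x)$ is finite. Thus $J(x)=\infty$, a contradiction.
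\end{proof}

We can now prove Theorem~\ref{thm:dr}.

\begin{proof}
Assume (1). To prove (2), it is enough to consider an $L_1(\nu)$ Martin-L\"of test $f$. By Proposition~\ref{prop:max} there is a rational $c>\sup_nE_nf(x)$. Let $g$ be given by Lemma~\ref{lem:smooth}. We treat $g$ as in \cite[\S9]{HWZB}. Let $a>g(x)$ be rational and let $U=\{g>a\}$, a c.e. open which omits $x$. By Cauchy--Schwarz,
\[
E_ng(x)\leq a+\int_Ug\,d\rho^{(n)}_x\leq a+\big(E_n(g^2)(x)\big)^{1/2}\cdot\big(\rho^{(n)}_x(U)\big)^{1/2}.
\]
The first factor on the right is bounded in $n$, by Proposition~\ref{prop:max} applied to $g^2$. The second tends to zero by (1). As $a$ was arbitrary, $\limsup_nE_ng(x)\leq g(x)$. The lemma then gives $\limsup_nE_nf(x)\leq f(x)<\infty$, and (2) follows from (\ref{eqn:liminf}).

Clearly (2) implies (3).

Assume (3). By (\ref{eqn:liminf}), every $L_p(\nu)$ Martin-L\"of test is finite at $x$, so $x$ is in $\MLR$. If $U$ is c.e. open, then $\rho^{(n)}_x(U)=E_nI_U(x)$ converges by (3), and its limit is $I_U(x)$ by Theorem~\ref{thm:mlr}. This is (1).
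\end{proof}

\section{Proof of Theorem~\ref{thm:compare}}\label{sec:compare}

By a \emph{cell of level $n$} we mean a member of the partition generating $\G_n$ which has positive measure. Each Kurtz random lies in exactly one cell of each level. We need two simple facts about cells.

\begin{prop}\label{prop:cells}\mbox{}
\begin{enumerate}[leftmargin=*]
\item If $B$ is a cell of level $n$ and $f\geq0$ is lsc, then $\CE{f}{\G_n}=\nu(B)^{-1}\int_Bf\,d\nu$ at every point of $B\cap\KR$.
\item From $N$ and a c.e. open $W$ one can enumerate, without repetition, pairwise disjoint cells of levels $\geq N$ whose union agrees with $W$ on $\KR$.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), if $h$ is tame then $I_B\cdot\CE{h}{\G_n}$ and $I_B\cdot\nu(B)^{-1}\int_Bh\,d\nu$ are tame and a.s. equal, and so they are equal on $\KR$. Now use Proposition~\ref{prop:approx} and monotone convergence.

For (2), almost-fullness enumerates basic events $C_i$ in $\G_{n_i}$ whose union agrees with $W$ on $\KR$. Let $C_i'=C_i\setminus\bigcup_{j<i}C_j$. A cell $B$ of level $\max(N,n_0,\ldots,n_i)$ is either contained in $C_i'$ or disjoint from it. The former holds iff $\nu(B\cap C_i')>0$, which is a c.e. condition. Enumerate these cells, for all $i$.
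\end{proof}

Here is the proof of the theorem.

\begin{proof}
Suppose that the inequality fails at $x$ in $\MLR$. Then there are $N$ and rationals $0<a<b$ such that $\CE{f}{\G_n}(x)\leq a$ for all $n\geq N$, while $E_nf(x)>b$ for infinitely many $n$. Fix a rational $\gamma$ with $a/b<\gamma<1$. For each cell $B$ define the uniformly c.e. open set
\[
W_B=\big\{y:\sup_nE_n(f\cdot I_{B^{\circ}})(y)>b\big\}.
\]

Suppose that $B$ has level $\geq N$ and contains $x$. By (\ref{eqn:doob}) and Proposition~\ref{prop:cells}(1),
\begin{equation}\label{eqn:WB}
\nu(W_B)\leq b^{-1}\int_Bf\,d\nu\leq\frac ab\cdot\nu(B)<\gamma\cdot\nu(B).
\end{equation}
Moreover $x$ is in $W_B$. Indeed, by almost-fullness there are $n_0$ and $A$ in $\F_{n_0}$ with $x\in A$ and $A\cap\KR\subseteq B^{\circ}$. For $n\geq n_0$, (D2) gives $\rho^{(n)}_x(B^{\circ})=1$, and so $E_n(f\cdot I_{B^{\circ}})(x)=E_nf(x)$.

For an arbitrary cell $B$, apply Proposition~\ref{prop:cells}(2) to $N$ and $W_B$ to get a list $D_0,D_1,\ldots$ of cells. Call $D_i$ a \emph{successor} of $B$ if $\sum_{j\leq i}\nu(D_j)<\gamma\cdot\nu(B)$. The successors of $B$ can be enumerated uniformly, and their measures sum to at most $\gamma\cdot\nu(B)$. If $B$ has level $\geq N$ and contains $x$, then by (\ref{eqn:WB}) every $D_i$ is a successor, and so some successor contains $x$.

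Let $B_0$ be the cell of level $N$ containing $x$. Let $V_k$ be the union of the sets $B_k^{\circ}$, over all sequences $B_0,B_1,\ldots,B_k$ in which each term is a successor of the one before. The $V_k$ are uniformly c.e. open, $\nu(V_k)\leq\gamma^k$, and $x$ lies in all of them. So $\sum_kI_{V_k}$ is a Martin-L\"of test which is infinite at $x$, a contradiction.

Finally, let $x$ be in $\DR^{\nu}_{\pi}$ and let $U$ be c.e. open. The inequality gives $\limsup_nE_nI_U(x)\leq I_U(x)$, and (\ref{eqn:liminf}) then gives $E_nI_U(x)\rightarrow I_U(x)$. Hence $x$ is in $\DR^{\nu}_{\rho}$. If both filtrations are partition filtrations, their roles can be exchanged.
\end{proof}

\section{Proof of Theorem~\ref{thm:ow}}\label{sec:ow}

In this section we work in Cantor space with $\lambda$ and the usual filtration. For binary strings, $\sigma\preceq\tau$ means that $\sigma$ is an initial segment of $\tau$, and $[\sigma]$ is the cylinder determined by $\sigma$. Let $W_0,W_1,\ldots$ effectively list the c.e. opens, let $f_{\mathrm{univ}}$ be an $L_1(\lambda)$ Martin-L\"of test which is finite only on $\mathsf{MLR}^{\lambda}$, and put
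\[
f=1+f_{\mathrm{univ}}+\sum_e2^{-e}I_{W_e},\qquad\alpha=\int f\,d\lambda<\infty.
\]
Fix a computable sequence $1=f_0\leq f_1\leq\cdots$ of rational-valued functions, with $f_t$ depending only on the first $t$ bits, such that $f=\sup_tf_t$ everywhere. Let $M(\sigma)$ and $M_t(\sigma)$ be the averages of $f$ and $f_t$ over $[\sigma]$. Then $M_t(\sigma)$ is a positive rational computable from $t$ and $\sigma$, and it increases to $M(\sigma)$.

We will build a left-c.e. bounded test which captures a point $Z$ with
\begin{equation}\label{eqn:goal}
\limsup_nM(Z\upharpoonright n)\leq f(Z)<\infty.
\end{equation}
This suffices. For, such a $Z$ is Martin-L\"of random. And for each $e$, the function $f$ is the sum of $2^{-e}I_{W_e}$ and another non-negative lsc function. Both summands satisfy (\ref{eqn:liminf}) at $Z$, so (\ref{eqn:goal}) forces $\lambda(W_e\mid[Z\upharpoonright n])\rightarrow I_{W_e}(Z)$.

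The idea is as follows. A run of level $k$ looks for an extension of its string along which $M$ rises by only about $2^{-k}$. When the growth of $f_t$ spoils its candidate, it chooses another, and the bound $\beta$ of the test must pay for the new cylinder. A cylinder of measure $a$ can be spoilt by adding just $2^{-k}a$ to the integral of $f_t$. So the moves at level $k$ may cost about $2^k\alpha$, which is not summable in $k$. To overcome this, each run keeps four children and pays all four with the same increments of $\beta$, which discounts level $k$ by a factor of $4^{-k}$. The children are scheduled so that, from the point of view of any one component of the test, no increment is spent twice.

\subsection{Good strings}

We use (\ref{eqn:doob}) in the following local form. If $h\geq0$ is integrable and $c>0$, then
\begin{equation}\label{eqn:ville}
\lambda\Big(\bigcup\big\{[\eta]:\eta\succeq\sigma\mbox{ and $h$ has average $>c$ on }[\eta]\big\}\Big)\leq c^{-1}\int_{[\sigma]}h\,d\lambda.
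\end{equation}

\begin{defn}
Let $k\geq0$ and $r\leq t$. A string $\tau\succeq\sigma$ is \emph{good for $(k,\sigma,r,t)$} if every $\eta$ with $\sigma\preceq\eta\preceq\tau$ satisfies
\begin{enumerate}[leftmargin=*, label=(G\arabic*)]
\item $M_r(\eta)\leq(1+2^{-k})\,M_r(\sigma)$, and
\item $M_t(\eta)-M_r(\eta)\leq2^{-k}$.
\end{enumerate}
\end{defn}

With $k,\sigma,r$ fixed, (G1) does not depend on $t$. Further, if $\tau$ is not good at $t$, then neither $\tau$ nor any extension of it is good at any $t'\geq t$.

\begin{prop}\label{prop:room}
If $M_t(\sigma)-M_r(\sigma)\leq4^{-k-1}$ and $\ell\geq|\sigma|$, then the cylinders of the strings of length $\ell$ which are good for $(k,\sigma,r,t)$ have total measure at least $2^{-k-2}\lambda[\sigma]$.
\end{prop}
\begin{proof}
By (\ref{eqn:ville}) for $h=f_r$, failures of (G1) account for measure at most
\[
(1+2^{-k})^{-1}\lambda[\sigma]\leq(1-2^{-k-1})\lambda[\sigma].
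\]
By (\ref{eqn:ville}) for $h=f_t-f_r$, failures of (G2) account for measure at most $2^k4^{-k-1}\lambda[\sigma]=2^{-k-2}\lambda[\sigma]$.
\end{proof}

\subsection{The construction}

A \emph{run} $R$ has three permanent attributes: a \emph{level} $k$, a string $\sigma_R$, and a \emph{birth stage} $b_R$. It also maintains a \emph{reference stage} $r$, initially $b_R$, and four \emph{slots}, numbered $1$ to $4$. Slot $i$ carries a rational \emph{debt} $d_i\geq0$, and it is either vacant or holds a run of level $k+1$. Initially all slots are vacant and all debts are zero. The runs ever placed in the slots of $R$ are its \emph{children}. To \emph{clear} a slot is to make it vacant and set its debt to zero. A run which has been removed from its slot is never put back.

The \emph{root} is a run of level $0$ with the empty string, born at stage $0$. At each stage $t\geq1$ the root \emph{acts}. Any other run acts only when its parent calls on it in Step~3(a) below. When a run $R$ of level $k$ with string $\sigma$ acts at stage $t$, it performs the following steps and returns a rational \emph{charge} $q_R(t)\geq0$. Here ``good'' means good for $(k,\sigma,r,t)$, with $r$ as it stands after Step~1.

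\begin{enumerate}[leftmargin=*, label=\emph{Step \arabic*.}]
\item If $M_t(\sigma)-M_r(\sigma)>4^{-k-1}$, then \emph{reset}: put $r:=t$ and clear all four slots.
\item \emph{Select} the least $i$ with $d_i=0$, and clear all slots $j>i$.
\item There are three cases.
\begin{enumerate}[label=(\alph*)]
\item Slot $i$ holds a run $S$ and $\sigma_S$ is good. Let $S$ act at stage $t$, and put $d_i:=q_S(t)$ and $o_R(t)=0$.
\item Slot $i$ holds a run $S$ and $\sigma_S$ is not good. \emph{Reject} $S$, that is, remove it from the slot, and let $\ell=|\sigma_S|$.
\item Slot $i$ is vacant. Let $\ell=|\sigma|+k+4+t$.
\end{enumerate}
In cases (b) and (c), let $\tau$ be the leftmost good string of length $\ell$ which is incomparable with the strings of the runs now in the other slots. Place in slot $i$ a new run of level $k+1$ with string $\tau$ and birth stage $t$. The new run does not act at this stage. Put $o_R(t)=\lambda[\tau]$.
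\item Let $m_R(t)=\min(d_1,d_2,d_3,d_4)$ and subtract it from all four debts. Return $q_R(t)=o_R(t)+m_R(t)$.
\end{enumerate}
If $R$ does not act at stage $t$, we put $o_R(t)=m_R(t)=q_R(t)=0$.

These instructions can always be carried out. Some debt is zero initially and after each Step~4, so Step~2 selects a slot. After Step~1 the hypothesis of Proposition~\ref{prop:room} holds. All lengths used by $R$ are at least $|\sigma|+k+4$. So the strings of length $\ell$ comparable with a string in one of the three other slots have total measure at most $3\cdot2^{-k-4}\lambda[\sigma]$. This is less than $2^{-k-2}\lambda[\sigma]$, and hence $\tau$ exists. Finally, the runs which act at a given stage form a chain of increasing levels among the finitely many runs born earlier, and this chain ends with case (b) or (c). Thus the construction is computable, and exactly one run is born at each stage.

For $u\geq0$ define
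\[
U_u=\bigcup\big\{[\sigma_R]:b_R>u\mbox{ and $R$ acts at some stage}\big\},\qquad\beta_u=\sum_{1\leq t\leq u}q_{\mathrm{root}}(t).
\]
The $U_u$ are decreasing and uniformly c.e. open, and $\beta_u$ is a computable non-decreasing sequence of rationals. Let $\beta=\sup_u\beta_u$. The next two propositions show that this is a left-c.e. bounded test.

\subsection{The test}

\begin{prop}\label{prop:finite}
$\beta\leq8\alpha+\frac43$.
\end{prop}
\begin{proof}
Fix $T$, and consider only the stages $t\leq T$ and the runs born at these stages. Let $e_R$ be the last such stage at which $R$ acts, or $b_R$ if there is none. Put
\[
\Delta_R=\int_{[\sigma_R]}(f_{e_R}-f_{b_R})\,d\lambda=\sum_{b_R<t\leq e_R}\int_{[\sigma_R]}(f_t-f_{t-1})\,d\lambda.
\]

First we claim that for each $k$,
\begin{equation}\label{eqn:mass}
\sum_{R\text{ of level }k}\Delta_R\leq\alpha.
\end{equation}
If $S$ is a child of $R$, then the box $[\sigma_S]\times(b_S,e_S]$ is contained in $[\sigma_R]\times(b_R,e_R]$. The boxes of distinct children $S,S'$ are disjoint. For, suppose that $b_S<b_{S'}$ and that the two time intervals meet. Then $S$ acts after stage $b_{S'}$, so it occupied another slot when $\sigma_{S'}$ was chosen, and so $\sigma_S$ and $\sigma_{S'}$ are incomparable. It follows that $\sum_S\Delta_S\leq\Delta_R$, where $S$ ranges over the children of $R$. Since $\Delta_{\mathrm{root}}\leq\alpha$, induction gives (\ref{eqn:mass}).

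Second we claim that if $R$ has level $k$, then
\begin{equation}\label{eqn:rejected}
\sum_{S\text{ rejected by }R}\lambda[\sigma_S]\leq4\cdot2^k\Delta_R.
\end{equation}
Fix a slot $i$ and a value $r$ taken by the reference stage of $R$. Let $r'$ be its next value, or $e_R$ if there is none. Consider the runs rejected from slot $i$ while the reference stage is $r$. Since a reset clears the slots, each of them was born with a good string while the reference stage was $r$. So each was rejected through a failure of (G2) at a stage $\leq r'$. Its cylinder is therefore contained in some $[\eta]$, with $\eta\succeq\sigma_R$, on which $f_{r'}-f_r$ has average greater than $2^{-k}$. Moreover, the cylinders of these runs are pairwise disjoint. Indeed, the lengths used in slot $i$ never decrease, and a string which is good when chosen cannot equal or extend a string already rejected under the same $r$. By (\ref{eqn:ville}), their measures sum to at most $2^k\int_{[\sigma_R]}(f_{r'}-f_r)\,d\lambda$. Summing over $r$ and the four slots gives (\ref{eqn:rejected}).

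Now in case (b), $o_R(t)$ equals the measure of the cylinder just rejected. In case (c) we have $o_R(t)\leq2^{-t}$, and this case occurs for at most one run at each stage. So (\ref{eqn:mass}) and (\ref{eqn:rejected}) yield
\begin{equation}\label{eqn:overhead}
\sum_{R\text{ of level }k}\ \sum_{t\leq T}o_R(t)\leq2^{k+2}\alpha+1.
\end{equation}

Third, consider the sum of the four debts of $R$. It starts at zero and is never negative. It increases only in case (a), by the charge of a child, and it falls by $4m_R(t)$ in Step~4. Hence
\begin{equation}\label{eqn:discount}
4\sum_{t\leq T}m_R(t)\leq\sum_{S\text{ a child of }R}\ \sum_{t\leq T}q_S(t).
\end{equation}

Let $Q_k$ be the sum of all charges returned by runs of level $k$ at stages $\leq T$. By (\ref{eqn:overhead}) and (\ref{eqn:discount}), $Q_k\leq2^{k+2}\alpha+1+\frac14Q_{k+1}$. Since $Q_k=0$ for $k>T$,
\[
\beta_T=Q_0\leq\sum_{k\geq0}4^{-k}(2^{k+2}\alpha+1)=8\alpha+\tfrac43.\qedhere
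\]
\end{proof}

\begin{prop}\label{prop:bound}
For all $u$, one has $\lambda(U_u)\leq\beta-\beta_u$.
\end{prop}
\begin{proof}
Fix $u$. Call a run \emph{old} if it is born at a stage $\leq u$, and \emph{new} otherwise. For an old run $R$, let $V_R$ be the union of the cylinders of those new descendants of $R$ which act at some stage. Let $P_R$ be the set of stages $t>u$ such that $R$ acts at $t$ and also at some later stage. We prove that
\begin{equation}\label{eqn:induct}
\lambda(V_R)\leq\sum_{t\in P_R}q_R(t).
\end{equation}
For the root, this is the proposition. As there are only finitely many old runs, we may argue by downward induction on the level, and assume (\ref{eqn:induct}) for the old children of $R$.

Let $S$ be a new child of $R$, born at stage $t$. If $S$ never acts, then it has no descendants and contributes nothing to $V_R$. If it does act, then $t$ is in $P_R$, and everything contributed by $S$ and its descendants lies in $[\sigma_S]$, which has measure $o_R(t)$. So the new children together contribute measure at most $\sum_{t\in P_R}o_R(t)$. An old child $S$ contributes $V_S$. By the induction hypothesis, it remains to show that
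\begin{equation}\label{eqn:windows}
\sum_{S\text{ an old child of }R}\ \sum_{t\in P_S}q_S(t)\leq\sum_{v\in P_R}m_R(v).
\end{equation}

Let $S$ be an old child and let $t$ be in $P_S$. Let $t'$ be the next stage at which $S$ acts, and call $[t,t')$ a \emph{window} of $S$. The debt of the slot holding $S$ is set to $q_S(t)$ in Step~3 of stage $t$. From then until $S$ acts at $t'$, the slot is not cleared. Nor is it selected at a stage strictly between $t$ and $t'$, since $S$ would then act or be rejected. So in this period its debt changes only through Step~4. The debt is zero when the slot is selected at $t'$, and hence
\[
q_S(t)=\sum_{t\leq v<t'}m_R(v).
\]
Since $R$ acts at $t'$, each stage $v$ of the window at which $R$ acts is in $P_R$.

Thus (\ref{eqn:windows}) will follow if the windows of the old children are pairwise disjoint. This is clear for two windows of one child. Suppose that $S$ and $S'$ are distinct old children which both have windows. Both are born by stage $u$ and act after it, so at the end of stage $u$ they occupy different slots, say $i<j$ respectively. At the first stage $t>u$ at which $S$ acts, slot $j$ is cleared. Hence $S'$ acts only at stages before $t$, and all of its windows precede all those of $S$.
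\end{proof}

\subsection{The point}

\begin{prop}\label{prop:path}
Suppose that a run $R$ of level $k$ acts infinitely often. Then its reference stage has a final value $r$, and it has a child $S$ which acts infinitely often, such that $|\sigma_S|>r$ and all $\eta$ with $\sigma_R\preceq\eta\preceq\sigma_S$ satisfy
\begin{equation}\label{eqn:path}
M(\eta)\leq M_r(\eta)+2^{-k}\leq(1+2^{-k})\,M(\sigma_R)+2^{-k}.
\end{equation}
\end{prop}
\begin{proof}
Each reset increases $M_r(\sigma_R)$ by more than $4^{-k-1}$, and $M_r(\sigma_R)\leq M(\sigma_R)<\infty$. So there are finitely many resets. Let $i$ be the least slot which $R$ selects infinitely often. From some stage on, there are no resets and no smaller slot is selected, so slot $i$ is never cleared. The strings of the runs it holds thereafter all have the same length, and a rejected string is never good again. Hence there are only finitely many rejections from slot $i$, and eventually it holds one run $S$ for ever.

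From then on, case (a) applies whenever slot $i$ is selected. So $S$ acts infinitely often, and $\sigma_S$ is good for $(k,\sigma_R,r,t)$ for arbitrarily large $t$. Letting $t\rightarrow\infty$ in (G2), and then using (G1), gives (\ref{eqn:path}). The length of $\sigma_S$ was set in case (c) at a stage $\geq r$, and so it exceeds $r$.
\end{proof}

We now complete the proof of Theorem~\ref{thm:ow}.

\begin{proof}
Starting from the root and applying Proposition~\ref{prop:path} repeatedly, we obtain runs $R_0,R_1,\ldots$, each a child of the one before, which all act infinitely often. Let $\sigma_k$ be the string of $R_k$ and $r_k$ its final reference stage. Each $\sigma_{k+1}$ properly extends $\sigma_k$, so these strings are the initial segments of a point $Z$. The birth stages of the $R_k$ are strictly increasing, and hence $Z$ is in every $U_u$. By Propositions~\ref{prop:finite} and~\ref{prop:bound}, $Z$ is not Oberwolfach random.

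It remains to check (\ref{eqn:goal}). By (\ref{eqn:path}),
\[
1+M(\sigma_{k+1})\leq(1+2^{-k})\,(1+M(\sigma_k)),
\]
so the sequence $M(\sigma_k)$ is bounded. Since $f_t(Z)=M_t(\sigma_k)\leq M(\sigma_k)$ whenever $|\sigma_k|\geq t$, it follows that $f(Z)<\infty$. Next, $|\sigma_{k+1}|>r_k$, so the first inequality of (\ref{eqn:path}) gives
\[
M(\sigma_{k+1})\leq f_{r_k}(Z)+2^{-k}\leq f(Z)+2^{-k}.
\]
Applying (\ref{eqn:path}) to $R_{k+1}$, we conclude that for $|\sigma_{k+1}|\leq n\leq|\sigma_{k+2}|$,
\[
M(Z\upharpoonright n)\leq(1+2^{-k-1})\,(f(Z)+2^{-k})+2^{-k-1}.
\]
The right-hand side tends to $f(Z)$ as $k\rightarrow\infty$. This proves (\ref{eqn:goal}), and so $Z$ is density random.
\end{proof}

\section{Proof of Theorem~\ref{thm:rates}}\label{sec:rates}

We return to general $X$, $\nu$, and $\F_n$.

\begin{proof}
Let $f_t$ be as in Proposition~\ref{prop:approx}. Since $0\leq f_t\leq f$ on $\KR$,
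\[
\|f-f_t\|_1^p\leq\|f-f_t\|_p^p\leq\|f\|_p^p-\|f_t\|_p^p.
\]
The right-hand side is uniformly computable and tends to zero. So we can compute a strictly increasing function $s$ with $\|f-f_{s(k)}\|_1\leq4^{-k}$. Let
\[
h_k=f_{s(k+1)}-f_{s(k)},\qquad D_k=\max_{n\leq s(k+1)}E_nh_k.
\]
These are uniformly tame. As $E_nh_k=h_k$ for $n\geq s(k+1)$, the function $D_k$ bounds $h_k$ and every $E_nh_k$ on $\KR$. By (\ref{eqn:doob}), $\nu(D_k>2^{-k})\leq2^{-k}$. Hence the tame functions $T_k=\min(1,\max(0,2^kD_k-1))$ have uniformly computable integrals, with $\int T_k\,d\nu\leq2^{-k}$. So $\sum_kT_k$ is an $L_1(\nu)$ Schnorr test.

Let $x$ be in $\SR$. There is $k_0$ such that for all $k\geq k_0$ we have $T_k(x)<1$, that is, $D_k(x)<2^{1-k}$. Let $k\geq k_0$ and $n\geq s(k)$. Then
\[
f(x)=f_{s(k)}(x)+\sum_{j\geq k}h_j(x),\qquad E_nf(x)=f_{s(k)}(x)+\sum_{j\geq k}E_nh_j(x),
\]
and both sums lie in $[0,2^{2-k}]$. So $m(k)=s(k+2)$ is as required. To get a computable rate at $x$, send $\epsilon$ to $m(k)$ for the least $k\geq k_0$ with $2^{-k}<\epsilon$.
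\end{proof}

The rate depends on $x$ only through the single number $k_0$. A similar use of one number as advice settles the questions in \cite{HWZB} about maximal Doob randomness. An \emph{$L_p(\nu)$ maximal Doob test} is an lsc function $f\geq0$ in $L_p(\nu)$ with a uniformly computable sequence $f_s$ of $L_p(\nu)$ Schnorr tests such that, among other conditions, $\sum_s\|f-f_s\|_p\cdot(s+1)^k<\infty$ for every $k$. As in Definition~\ref{defn:core}(2), we take uniformity to include the norms $\|f_s\|_p$. The class $\mathsf{MDR}^{\nu,p}$ consists of the points at which all such tests are finite, and every $L_p(\nu)$ Schnorr test is such a test.\footnote{\cite[Definition 1.10 and the proof of Proposition 10.1]{HWZB}.}

\begin{prop}
For computable $p\geq1$, every $L_p(\nu)$ maximal Doob test is an $L_p(\nu)$ Schnorr test. Hence $\mathsf{MDR}^{\nu,p}=\SR$.
\end{prop}
\begin{proof}
By the case $k=1$, there is an integer $C$ with $\|f-f_s\|_p\leq C/(s+1)$ for all $s$. So the uniformly computable reals $\|f_s\|_p$ converge to $\|f\|_p$ at a computable rate.
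\end{proof}

This answers \cite[Question 1.12]{HWZB}. Together with Theorem~\ref{thm:rates} and (\ref{eqn:liminf}), it also shows that the L\'evy theorem for maximal Doob tests, \cite[Theorem 1.11]{HWZB}, holds for $p=1$. That is the remaining half of \cite[Question 1.13]{HWZB}.

\section{Conclusion}

For a Bayesian agent with a computable prior, these results distinguish three guarantees. At a Schnorr random point, her estimates of any Schnorr test converge to the truth at a computable rate. At a Martin-L\"of random point, her estimates of any Martin-L\"of test have the truth as their lower limit, so that the only way to fail is by overestimating infinitely often. At a density random point this failure is excluded as well, with no moment condition beyond integrability. As long as her evidence at each time is discrete, which points these are depends only on her prior and not on the experiments she chooses.

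Theorem~\ref{thm:ow} shows that the last guarantee requires strictly less than Oberwolfach randomness. It thereby sharpens the question of which notion is needed for other almost sure theorems about lsc functions. For instance, Birkhoff averages of integrable lsc functions under computable, possibly non-ergodic, measure-preserving maps converge at Oberwolfach random points.\footnote{\cite[\S6]{MNZ}.} We do not know whether density randomness is enough there.

\end{document}
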